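\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dv}{div}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\TAut}{\mathrm{TAut}}
\newcommand{\KV}{\mathrm{KV}}
\newcommand{\HKV}{\widehat{\mathrm{KV}}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Pent}{\mathrm{Pent}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{\em Remark}[section]
\newtheorem{example}{\em Example}[section]

\begin{document}

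\title[The Kashiwara-Vergne problem]{The Kashiwara-Vergne problem,
the pentagon equation and Euler's beta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Torossian showed that solutions of the Kashiwara-Vergne (KV)
problem are classified by a scalar and a solution of the pentagon equation in
the group $\KV_3$, and they deduced the KV conjecture from the existence of
Drinfeld's associators. We give short self-contained proofs of both results.
For the classification, we read the solution of the KV problem off the pentagon
equation by a closed formula. For the conjecture, we compute the Jacobian of
the monodromy of one ordinary differential equation, using a noncommutative
form of Euler's product for the beta function. The existence theorem for
associators is not used. The embedding of the Grothendieck-Teichm\"uller group
into the symmetry group of the KV problem follows as a corollary.
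\end{abstract}

\maketitle

\section{Introduction}

In \cite{kv}, Kashiwara and Vergne reduced the Duflo isomorphism, and its
extension to invariant distributions, to a pair of equations involving the
Campbell-Hausdorff series $\ch(x,y)=\ln(e^xe^y)$. In the form given to it by
Alekseev and Torossian \cite{at}, the Kashiwara-Vergne (KV) problem asks for an
automorphism $F$ of the completed free Lie algebra on $x,y$, over a field $\K$
of characteristic zero, which sends each generator to a conjugate of itself and
satisfies
$$
F(x+y)=\ch(x,y), \qquad j(F)=\Tr\big(f(x)+f(y)-f(\ch(x,y))\big)
$$
for some power series $f$. Here $j$ is a noncommutative version of the
logarithm of the Jacobian determinant.

The first general solution is due to Alekseev and Meinrenken \cite{am}, and it
uses deformation quantization. The approach of \cite{at} is based on the
automorphism
\begin{equation} \label{eq:PhiF}
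\Phi_F=(F^{12,3})^{-1}(F^{1,2})^{-1}F^{2,3}F^{1,23}
\end{equation}
of the free Lie algebra on three generators. Its main result and the main
application of that result are as follows.
\begin{itemize}
\item[(A)] Every solution $\Phi\in\KV_3$ of the pentagon equation with suitably
normalized quadratic term equals $\Phi_F$ for a solution $F$ of the KV problem,
which is unique once its linear part is fixed \cite[Theorem 7.1]{at}.
\item[(B)] The KV problem has a symmetric solution over every field of
characteristic zero \cite[Theorem 9.2]{at}.
\end{itemize}
In \cite{at}, the automorphism $F$ of (A) is built degree by degree, after a
computation of the third cohomology of a complex of derivations. Then (B) is
deduced from Drinfeld's existence theorem for associators \cite{dr}. When
$\Phi$ is a Drinfeld associator, Alekseev, Enriquez and Torossian \cite{aet}
obtained a closed formula for $F$ (suggested by Calaque) by means of
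parenthesized braids; see \cite{bd2,dhlrs} for further topological and operadic
constructions. Another route to existence combines the formality of the
Goldman-Turaev Lie bialgebra \cite{an,mas} with the main theorem of
\cite{akkn}. A third one passes through the double shuffle relations
\cite{sch,ef,km}.

In this paper, we prove (A) and (B) directly. The proofs need no cohomology of
derivations, no braids or loop operations, and no result on associators or
double shuffle relations. Apart from textbook facts on free Lie algebras and
linear differential equations, and Euler's formula for $\zeta(2k)$, everything
is proved below. As in \cite{at}, we work with formal power series.

Here are the two ideas. Let $\Phi_1,\Phi_2,\Phi_3$ be the elements by which
$\Phi$ conjugates the generators. We show that $F^{-1}$ conjugates $x$ and $y$ by
\begin{equation} \label{eq:intro}
e^{ax}\,\Phi_1(0,x,y)\,e^{-a(x+y)} \quad\text{and}\quad
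e^{by}\,\Phi_3(x,y,0)^{-1}\,e^{-b(x+y)},
\end{equation}
where $a,b$ are scalars with $a-b=1/2$. To see this, one sets the $i$th
generator to zero in the $i$th component of the pentagon equation. The
resulting four identities yield the three components of \eqref{eq:PhiF}. This
proves (A), and it extends the formula of \cite{aet} to all solutions of the
pentagon equation in $\KV_3$.

For (B), we use the monodromy of the equation $\Psi'=(x/w+y/(w-1))\Psi$, as do
\cite{aet} and \cite{an}. The first KV equation says that a large circle is the
product of the loops around $0$ and $1$. The difficulty is in the second one.
We observe that the Jacobian is the trace of the logarithm of a single series,
and that by the recursion for the Taylor coefficients of $\Psi$ this series is
an ordered product of the factors
$$
(1-x/n)^{-1}, \qquad (1-y/n)^{-1}, \qquad 1-(x+y)/n, \qquad n=1,2,\dots
$$
The trace of the logarithm turns products into sums, and the second KV equation
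follows.

The paper is organized as follows. Sections \ref{sec:free}--\ref{sec:kv} set up
the framework of \cite{at}, with proofs of the facts that we need. In Section
\ref{sec:pent} we prove (A) (Theorem \ref{th:pent}). In Section \ref{sec:sym}
we apply formula \eqref{eq:intro} to symmetric solutions and to the
Grothendieck-Teichm\"uller group. In Section \ref{sec:exist} we prove (B)
(Theorem \ref{th:exist}). A reader who only wants a proof of the KV conjecture,
without the symmetry, can skip Sections \ref{subsec:coh}, \ref{sec:pent} and
\ref{sec:sym}.

\section{Free Lie algebras} \label{sec:free}

\subsection{Notation}
Let $\Ass_n$ be the algebra of noncommutative formal power series in
$x_1,\dots,x_n$ over $\K$, and let $\lie_n\subset\Ass_n$ be the space of Lie
series. The first three generators are also called $x,y,z$. Elements of
$\exp(\lie_n)$ are called {\em group-like}. The lowest term of the difference
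of two distinct group-like elements belongs to $\lie_n$. For $v\in\Ass_n$ with
constant term $v_0$ we define $\partial_kv$ by $v=v_0+\sum_k(\partial_kv)x_k$.

Let $\tr_n$ be the space of series without constant term modulo the closed span
of commutators, and let $\Tr$ be the projection. For $s\in\K$ put
$\ch_s(x,y)=s^{-1}\ch(sx,sy)$, with $\ch_0(x,y)=x+y$. The operation $\ch_s$ is
associative.

Let $I=(I_1,\dots,I_n)$ be a family of disjoint, possibly empty, subsets of
$\{1,\dots,m\}$. For $v$ in $\Ass_n$ or $\tr_n$, we write $v^I$ for the result
of the substitution $x_k\mapsto\sum_{i\in I_k}x_i$. For instance,
$v^{12,3}=v(x+y,z)$ and $v^{2,1}=v(y,x)$.

\subsection{A cohomology computation} \label{subsec:coh}
For $g$ in $\lie_1$ or $\tr_1$, and for $h$ in $\lie_2$ or $\tr_2$, put
$$
\delta g=g(x)+g(y)-g(x+y), \qquad
\delta h=h^{2,3}-h^{12,3}+h^{1,23}-h^{1,2}.
$$

\begin{proposition} \label{prop:coh}
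Let $h$ be homogeneous of degree $n$, and assume that $\delta h=0$. If
$h\in\lie_2$ and $n\geq3$, then $h=0$. If $h\in\tr_2$, then
$h\in\delta(\tr_1)$.
\end{proposition}

\begin{proof}
Put $g(x)=h(x,x)$. Expanding and using $h(2x,2y)=2^nh(x,y)$, we find
\begin{align*}
0&=\delta h(x,y,x+y)-\delta h(x,x,2y)-\delta h(y,x,y)+\delta h(x,y,y)\\
 &=(2^n-3)\,h+h^{2,1}+\delta g .
\end{align*}
The skew-symmetric part of this identity is $(2^n-4)(h-h^{2,1})=0$. Hence, for
$n\geq3$ we get $h=-\delta g/(2^n-2)$, and in the Lie case $g=0$. For
$h\in\tr_2$ and $n\leq2$, note that $h(x,0)=-\delta h(x,0,0)=0$ and
$h(0,y)=\delta h(0,0,y)=0$. So $h$ is a multiple of
$\Tr(xy)=-\frac12\delta\Tr(x^2)$.
\end{proof}

\begin{remark}
The statement is part of \cite[Theorem 2.1]{at}. The proof above is the
familiar comparison of $(\xi\eta)^2$ with $\xi^2\eta^2$ in a central extension.
\end{remark}

\section{Automorphisms of free Lie algebras} \label{sec:aut}

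\subsection{Tangential and special automorphisms}
A tuple $g=(g_1,\dots,g_n)$ of group-like elements acts on $\Ass_n$, $\lie_n$
and $\tr_n$ through the automorphism $x_i\mapsto g_i^{-1}x_ig_i$. This is an
action of the group of all such tuples, with the product
\begin{equation} \label{eq:product}
(gh)_i=g_i\;g(h_i).
\end{equation}
The automorphism determines $g_i$ up to a left factor $e^{\mu x_i}$,
$\mu\in\K$. Therefore the group $\TAut_n$ of these {\em tangential}
automorphisms is identified with the subgroup of {\em normalized} tuples, those
in which $g_i$ does not contain the monomial $x_i$. In particular, $\TAut_1$ is
trivial. The group $\TAut_n$ is pro-unipotent. Its Lie algebra $\tder_n$
consists of the derivations $u=(u_1,\dots,u_n)$, $u(x_i)=[x_i,u_i]$, with
$u_i\in\lie_n$ normalized in the same way. An element of $\TAut_n$ is
{\em special} if it fixes $x_1+\dots+x_n$.

\begin{example} \label{ex:rt}
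Let $r=(y,0)$ and $t=(y,x)$. Then $R=e^r$ is the tuple $(e^y,1)$, and
$R(e^ye^x)=e^xe^y$. We have $t(v)=[v,x+y]$ for all $v$, so $e^{\mu t}$ is
special, with components $e^{-\mu x}e^{\mu(x+y)}$ and $e^{-\mu y}e^{\mu(x+y)}$.
\end{example}

For $g\in\TAut_n$ and $I$ as above, let $g^I\in\TAut_m$ be the tuple with
component $(g_k)^I$ at each place $i\in I_k$, and $1$ at the remaining places.
We have $g^I(v^I)=g(v)^I$, so the map $g\mapsto g^I$ is a homomorphism by
\eqref{eq:product}. Taking $I_k$ empty amounts to {\em deleting} the $k$th
generator: one puts $x_k=0$ and discards the $k$th component.

Let $G\in\TAut_2$, $g\in\TAut_n$, and put $H=G^{1\dots n,\,n+1}$. Since $H$
conjugates $x_1,\dots,x_n$ by the same element $H_1$, formula
\eqref{eq:product} gives
\begin{equation} \label{eq:cable}
H\,g^{1,\dots,n}=(g_1H_1,\dots,g_nH_1,H_{n+1}).
\end{equation}
If $g$ is special, then $g^{1,\dots,n}$ fixes $H_1$ and $H_{n+1}$, and the
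product in the opposite order is the same tuple. Thus,
\begin{equation} \label{eq:commute}
g^{1,\dots,n}\ \text{ commutes with }\ G^{1\dots n,\,n+1}\
\text{ for $g$ special.}
\end{equation}
Both statements will also be used with the indices permuted.

\subsection{The Jacobian cocycle}
For a square matrix $M$ over $\Ass_n$ whose constant term is the identity, put
$\ld M=\sum_i\Tr\big((\ln M)_{ii}\big)$. The map $M\mapsto\sum_i\Tr(M_{ii})$
vanishes on commutators, so the Campbell-Hausdorff formula implies
\begin{equation} \label{eq:ld}
\ld(MN)=\ld M+\ld N .
\end{equation}
For any tuple $g$, normalized or not, and for $u\in\tder_n$ we define
$$
j(g)=\ld\big(\delta_{ik}+x_i\,\partial_kg_i\big)_{i,k}, \qquad
\dv(u)=\sum_i\Tr(x_i\,\partial_iu_i).
$$
The differential of $j$ at the unit of $\TAut_n$ is $\dv$.

\begin{proposition} \label{prop:j}
We have $j(gh)=j(g)+g\cdot j(h)$ and $j(g^I)=j(g)^I$.
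\end{proposition}

\begin{proof}
Let $J(g)$ be the matrix with entries
$\partial_k(g(x_i))=g_i^{-1}(\delta_{ik}+x_i\partial_kg_i)$. By \eqref{eq:ld},
$j(g)=\ld J(g)+\sum_i\ld g_i$. Applying $g$ to $h(x_i)=\sum_kJ(h)_{ik}x_k$ we
get the chain rule $J(gh)=g(J(h))\,J(g)$. So $\ld J(g)$ is a cocycle, and by
\eqref{eq:product} so is each $\ld g_i$.

For $i\in I_k$ and $i'\in I_{k'}$ we have
$x_i\partial_{i'}(g^I)_i=x_i(\partial_{k'}g_k)^I$, and the other entries of
this matrix vanish. In the trace of any of its powers, the summation over
$i\in I_k$ replaces $x_i$ by $(x_k)^I$. This gives the second formula.
\end{proof}

\begin{remark}
The chain rule is that of Fox \cite{fox}. The cocycle property gives
$\frac{d}{dq}j(e^{qu})=e^{qu}\cdot\dv(u)$. Hence $j$ is the only cocycle with
differential $\dv$, which is how it is defined in \cite{at}. We also see that
$j(R)=j(e^{\mu t})=0$.
\end{remark}

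The special automorphisms $g\in\TAut_n$ with $j(g)=0$ form a group, denoted by
$\KV_n$. For $n=2$, the matrix in the definition of $j$ can be replaced by a
single series. Let $p(v)=v_0+(\partial_2v)y$ be the projection of $\Ass_2$
which erases the words ending in $x$.

\begin{proposition} \label{prop:scalar}
Let $G\in\TAut_2$ be the automorphism defined by a tuple $(g_1,g_2)$, not
necessarily normalized, and let $Z=g_2g_1^{-1}$. Then $j(G)$ is obtained from
$\ld p(Z)$ by removing the linear term.
\end{proposition}

\begin{proof}
By \eqref{eq:product}, the normalized tuple of $G$ is a product
$(e^{\mu x},e^{\nu y})\,(g_1,g_1)\,(1,Z)$. The first two factors act trivially
on $\tr_2$. By the cyclic property of $\Tr$, the values of $j$ on the three
factors are
$$
\Tr(\mu x+\nu y), \qquad
\ld\Big(1+\sum_k(\partial_kg_1)x_k\Big)=\Tr(\ln g_1), \qquad
\ld(1+y\,\partial_2Z)=\ld p(Z).
$$
The first two are linear, because $\ln g_1$ is a Lie series. Finally, $j$ of a
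normalized tuple has no linear term.
\end{proof}

\section{The Kashiwara-Vergne problem} \label{sec:kv}

For $s\in\K$, let $\Sol_s$ be the set of $F\in\TAut_2$ such that
$$
F(x+y)=\ch_s(x,y), \qquad j(F)=\Tr\big(f(x)+f(y)-f(\ch_s(x,y))\big)
$$
for some $f\in x^2\K[[x]]$, called the {\em Duflo function} of $F$. Solutions
of the KV problem are the elements of $\Sol=\Sol_1$. From now on we write
$G=F^{-1}$. We have $j(F)=-F\cdot j(G)$, and $F$ fixes $\Tr f(x)$ and
$\Tr f(y)$. So the two equations are equivalent to
\begin{equation} \label{eq:kv}
G(\ch_s(x,y))=x+y, \qquad j(G)=-\delta\Tr f .
\end{equation}

\begin{proposition} \label{prop:torsor}
The set $\HKV_2=\Sol_0$ is a group. It acts freely and transitively, by right
multiplication, on each nonempty set $\Sol_s$.
\end{proposition}

\begin{proof}
Let $F\in\Sol_s$ and $g\in\TAut_2$. Then $Fg$ satisfies the first equation if
and only if $g$ is special. In this case $g$ fixes $\delta(\tr_1)$ pointwise,
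and $j(g^{-1}G)=j(g^{-1})+j(G)$. So $Fg\in\Sol_s$ if and only if $g\in\Sol_0$.
This implies both claims.
\end{proof}

The problem becomes linear after a change of unknown. Let $\ell$ be the
derivation which multiplies elements of degree $n$ by $n$, and put
$\kappa(F)=\ell-F\ell F^{-1}$.

\begin{proposition} \label{prop:linear}
The map $\kappa:\TAut_2\to\tder_2$ is a bijection. An automorphism $F$ belongs
to $\Sol$ and has Duflo function $f$ if and only if $u=\kappa(F)$ and
$\phi(x)=xf'(x)$ satisfy
\begin{equation} \label{eq:linear}
\begin{gathered}
(\ell-u)(\ch(x,y))=\ch(x,y), \\
\dv(u)=\Tr\big(\phi(x)+\phi(y)-\phi(\ch(x,y))\big).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Write $F=e^v$, where $v=\sum_nv^{(n)}$ and $v^{(n)}\in\tder_2$ has degree $n$.
The degree $n$ part of $\kappa(F)=\ell-e^{\ad v}(\ell)$ is $nv^{(n)}$ plus a
Lie polynomial in $v^{(1)},\dots,v^{(n-1)}$. Hence $\kappa$ is a bijection.

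The first equation of \eqref{eq:linear} says that $\ell$ fixes $G(\ch(x,y))$,
that is, $G(\ch(x,y))=x+y$. Assume that it holds. Let $\sigma_q$ be the
dilation $x\mapsto qx$, $y\mapsto qy$, and let $F_q=\sigma_qF\sigma_q^{-1}$. By
Proposition \ref{prop:j},
$$
j(F_qG)=F_q\cdot\big(j(G)-\sigma_q\cdot j(G)\big).
$$
The derivative of $F_qG$ at $q=1$ is $u$, so $\dv(u)=-F\cdot\ell\cdot j(G)$.
The right hand side of the second equation of \eqref{eq:linear} is
$F\cdot\ell\cdot\delta\Tr f$. Since $F$ and $\ell$ are invertible on $\tr_2$,
this equation is equivalent to $j(G)=-\delta\Tr f$.
\end{proof}

\begin{remark}
These two propositions are Theorems 5.1 and 5.2 of \cite{at}. For $u=(A,B)$,
the first equation of \eqref{eq:linear} can be written as
$(\ell-u)(e^xe^y)=\ch(x,y)e^xe^y$. Multiplied by $e^{-x}$ on the left and by
$e^{-y}$ on the right, it takes the form used in \cite{kv},
$$
x+y-\ch(y,x)=(1-e^{-\ad x})A+(e^{\ad y}-1)B .
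$$
The original conjecture also prescribes
$\phi(x)=\frac12\sum_{k\geq2}B_kx^k/k!$, where $B_k$ are the Bernoulli numbers.
\end{remark}

\section{Pentagon equation} \label{sec:pent}

The pentagon equation for $\Phi\in\TAut_3$ is
\begin{equation} \label{eq:pent}
\Phi^{12,3,4}\,\Phi^{1,2,34}=\Phi^{1,2,3}\,\Phi^{1,23,4}\,\Phi^{2,3,4}.
\end{equation}
In terms of $G=F^{-1}$, the equality $\Phi=\Phi_F$ (see \eqref{eq:PhiF}) reads
\begin{equation} \label{eq:twist}
\Phi\,G^{1,23}G^{2,3}=G^{12,3}G^{1,2}.
\end{equation}
We say that $F$ has {\em linear part} $(ay,bx)$ if $F_1=1+ay+\dots$ and
$F_2=1+bx+\dots$. In this case $F(x+y)=x+y+(a-b)[x,y]+\dots$.

\subsection{From $F$ to $\Phi$}
We start with the formal properties of the map $F\mapsto\Phi_F$, following
\cite[Section 7]{at}.

\begin{proposition} \label{prop:FtoPhi}
Let $F\in\TAut_2$ have linear part $(ay,bx)$, and put $s=2(a-b)$. Then
$F\in\Sol_s$ if and only if $\Phi_F\in\KV_3$. In this case $\Phi_F$ satisfies
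the pentagon equation.
\end{proposition}

\begin{proof}
Put $\Phi=\Phi_F$ and $\chi=F(x+y)$. The automorphisms $F^{1,2}F^{12,3}$ and
$F^{2,3}F^{1,23}$ send $x+y+z$ to $\chi(\chi(x,y),z)$ and $\chi(x,\chi(y,z))$.
So $\Phi$ is special if and only if $\chi$ is associative. This happens if and
only if $\chi=\ch_s$. Indeed, for an associative $\chi\neq\ch_s$ the lowest
term $h$ of $\chi-\ch_s$ would have degree at least three and satisfy
$\delta h=0$, contrary to Proposition \ref{prop:coh}.

Assume now that $\Phi$ is special, and put $c=j(G)$. The automorphism
$G^{12,3}$ conjugates $x$ and $y$ by the same element, so it fixes $c^{1,2}$.
Likewise, $G^{1,23}$ fixes $c^{2,3}$. Applying $j$ to \eqref{eq:twist} we get
$$
j(\Phi)=L(c), \qquad\text{where}\quad
L(c)=c^{12,3}+c^{1,2}-\Phi\cdot(c^{1,23}+c^{2,3}).
$$
The linear map $L$ vanishes on $\delta(\tr_1)$, because $\Phi$ fixes
$g(x)+g(y)+g(z)-g(x+y+z)$ for $g\in\tr_1$. Conversely, let $L(c)=0$, and remove
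from $c$ all homogeneous components which lie in $\delta(\tr_1)$. If something
were left, its lowest term $h$ would satisfy $\delta h=0$, contrary to
Proposition \ref{prop:coh}. Thus $j(\Phi)=0$ if and only if
$c\in\delta(\tr_1)$, and the first claim follows from \eqref{eq:kv}.

Finally, multiply $G^{1,234}G^{2,34}G^{3,4}$ on the left by the factors of
either side of \eqref{eq:pent}, one at a time, and use \eqref{eq:twist} and
\eqref{eq:commute}. For the left hand side the successive results are
$$
G^{12,34}G^{1,2}G^{3,4}=G^{12,34}G^{3,4}G^{1,2}, \qquad
G^{123,4}G^{12,3}G^{1,2},
$$
and for the right hand side they are
$$
G^{1,234}G^{23,4}G^{2,3}, \qquad G^{123,4}G^{1,23}G^{2,3}, \qquad
G^{123,4}G^{12,3}G^{1,2}.
$$
The final results agree.
\end{proof}

\subsection{From $\Phi$ to $F$}
Let $\Phi=(\Phi_1,\Phi_2,\Phi_3)\in\TAut_3$ be a special solution of
\eqref{eq:pent}. For $k=1,2,3$, delete the generators $x_k$ and $x_{k+1}$ from
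\eqref{eq:pent}. Since $\TAut_1$ is trivial, the result is $E^2=E$, where
$E\in\TAut_2$ is $\Phi$ with the $k$th generator deleted. Hence,
\begin{equation} \label{eq:unit}
\Phi_i|_{x_k=0}=1 \qquad\text{for } i\neq k .
\end{equation}
It follows that, up to terms of degree at least three,
$$
\Phi=(1+c_1[y,z],\ 1+c_2[z,x],\ 1+c_3[x,y]).
$$
We put $\lambda(\Phi)=c_1+c_2+c_3$; this number is denoted by $\pi(\phi_2)$ in
\cite{at}. The three specializations not covered by \eqref{eq:unit} are
$$
\alpha=\Phi_1(0,x,y), \qquad \beta=\Phi_2(x,0,y), \qquad \gamma=\Phi_3(x,y,0).
$$
For $a,b\in\K$ we define group-like elements
\begin{equation} \label{eq:UVW}
U=e^{ax}\alpha\,e^{-a(x+y)}, \qquad
W=e^{bx}\beta\,e^{-ay}, \qquad
V=e^{by}\gamma^{-1}e^{-b(x+y)}.
\end{equation}

\begin{proposition} \label{prop:four}
The following identities hold in $\Ass_3$:
\begin{align}
\Phi_1\,\Phi(U^{1,23})&=U^{1,2}\,U^{12,3}, \label{eq:p1}\\
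\Phi_1\,\Phi(W^{1,23})&=W^{1,2}\,\Phi_2\,\Phi(U^{2,3}), \label{eq:p2}\\
\Phi_2\,\Phi(W^{2,3})&=V^{1,2}\,W^{12,3}\,\Phi_3, \label{eq:p3}\\
\Phi_3\,\Phi(V^{2,3}V^{1,23})&=V^{12,3}. \label{eq:p4}
\end{align}
\end{proposition}

\begin{proof}
Compute the $i$th component of \eqref{eq:pent} by formula \eqref{eq:product},
put $x_i=0$, and call the remaining generators $x,y,z$. By \eqref{eq:unit}, a
factor of \eqref{eq:pent} acts trivially on $x,y,z$ if $\{i\}$ is one of its
three blocks of indices. Every other factor acts as $\Phi$. For $i=1,2,3,4$ we
obtain
\begin{align*}
\Phi_1\,\Phi(\alpha^{1,23})&=\alpha^{1,2}\alpha^{12,3}, &
\Phi_1\,\Phi(\beta^{1,23})&=\beta^{1,2}\,\Phi_2\,\Phi(\alpha^{2,3}),\\
\beta^{12,3}\,\Phi_3&=\gamma^{1,2}\,\Phi_2\,\Phi(\beta^{2,3}), &
\gamma^{12,3}\,\Phi_3&=\Phi(\gamma^{1,23}\gamma^{2,3}).
\end{align*}
These are the required identities for $a=b=0$. In general, substitute
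\eqref{eq:UVW} and use $\Phi_i\,\Phi(e^{\mu x_i})=e^{\mu x_i}\Phi_i$ and
$\Phi(x+y+z)=x+y+z$. The interior exponentials cancel, and the two sides of
each identity acquire the same outer factors. For
\eqref{eq:p1}--\eqref{eq:p4} respectively, the left factors are $e^{ax}$,
$e^{bx}$, $e^{by}$, $e^{bz}$, and the right factors are $e^{-a(x+y+z)}$,
$\Phi(e^{-a(y+z)})$, $\Phi(e^{-az})$, $e^{-b(x+y+z)}$.
\end{proof}

\begin{proposition} \label{prop:PhitoF}
The equation $\Phi_F=\Phi$ has a solution $F\in\TAut_2$ with linear part
$(ay,bx)$ if and only if $\lambda(\Phi)=(a-b)^2/2$. This solution is unique,
and $F^{-1}=(U,V)=(WV,V)$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:cable}, the components of \eqref{eq:twist}
are
\begin{equation} \label{eq:three}
\begin{aligned}
\Phi_1\,\Phi(G_1^{1,23})&=G_1^{1,2}\,G_1^{12,3},\\
\Phi_2\,\Phi(G_1^{2,3}G_2^{1,23})&=G_2^{1,2}\,G_1^{12,3},\\
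\Phi_3\,\Phi(G_2^{2,3}G_2^{1,23})&=G_2^{12,3},
\end{aligned}
\end{equation}
where $G_k^I$ stands for $(G_k)^I$. Put $D=U-WV$ and $m=b-a$. Then
\begin{equation} \label{eq:D}
\begin{aligned}
D&=e^{ax}\big(\alpha\,e^{m(x+y)}\gamma-e^{mx}\beta\,e^{my}\big)
   \gamma^{-1}e^{-b(x+y)}\\
 &=\big(\lambda(\Phi)-m^2/2\big)[x,y]+\text{terms of degree at least three}.
\end{aligned}
\end{equation}

Suppose that a solution exists. Then $G_1(0,y)=e^{-ay}$ and $G_2(x,0)=e^{-bx}$.
Put $x=0$ in the first equation of \eqref{eq:three}, $y=0$ in the second, and
$z=0$ in the third. By \eqref{eq:unit}, we get
\begin{align*}
\alpha(y,z)\,e^{-a(y+z)}&=e^{-ay}G_1(y,z),\\
\beta(x,z)\,e^{-az}G_2(x,z)&=e^{-bx}G_1(x,z),\\
\gamma(x,y)\,e^{-by}G_2(x,y)&=e^{-b(x+y)}.
\end{align*}
That is, $G_1=U$, $G_1=WG_2$ and $G_2=V$. So $F$ is unique, $D=0$, and
$\lambda(\Phi)=m^2/2$.

Conversely, let $\lambda(\Phi)=m^2/2$. Identities \eqref{eq:p3} and
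\eqref{eq:p4} give
\begin{equation} \label{eq:middle}
\Phi_2\,\Phi(U^{2,3}V^{1,23})
=V^{1,2}(WV)^{12,3}+\Phi_2\,\Phi(D^{2,3}V^{1,23}).
\end{equation}
Multiply \eqref{eq:p2} on the right by $\Phi(V^{1,23})$, subtract the result
from \eqref{eq:p1}, and insert \eqref{eq:middle}:
$$
\Phi_1\,\Phi(D^{1,23})
=U^{1,2}U^{12,3}-(WV)^{1,2}(WV)^{12,3}-W^{1,2}\,\Phi_2\,\Phi(D^{2,3}V^{1,23}).
$$
Suppose that $D\neq0$, and let $h$ be its lowest term. In the degree of $h$,
the last equation reads $h^{1,23}=h^{1,2}+h^{12,3}-h^{2,3}$, that is,
$\delta h=0$. But $h\in\lie_2$ since $U$ and $WV$ are group-like, and $h$ has
degree at least three by \eqref{eq:D}. This contradicts Proposition
\ref{prop:coh}. Hence $D=0$, and \eqref{eq:p1}, \eqref{eq:middle},
\eqref{eq:p4} are the equations \eqref{eq:three} for $G=(U,V)$. As
$U=1-ay+\dots$ and $V=1-bx+\dots$, this tuple is normalized and its inverse has
linear part $(ay,bx)$.
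\end{proof}

Let $\Pent_\lambda$ be the set of solutions $\Phi\in\KV_3$ of the pentagon
equation with $\lambda(\Phi)=\lambda$.

\begin{theorem} \label{th:pent}
For every $s\in\K$, the map $F\mapsto(b,\Phi_F)$, where $(ay,bx)$ is the linear
part of $F$, is a bijection
$$
\Sol_s\longrightarrow\K\times\Pent_{s^2/8}.
$$
Its inverse is given by $F^{-1}=(U,V)$, with $a=b+s/2$ in \eqref{eq:UVW}. In
particular, for each $\Phi\in\Pent_{s^2/8}$ exactly one $F\in\Sol_s$ of the
form $e^ue^{sr/2}$, with $u$ of degree at least two, satisfies $\Phi_F=\Phi$.
\end{theorem}

\begin{proof}
If $F\in\Sol_s$, then $a-b=s/2$. By Proposition \ref{prop:FtoPhi}, $\Phi_F$ is
a solution of \eqref{eq:pent} in $\KV_3$, and by Proposition \ref{prop:PhitoF},
$\lambda(\Phi_F)=s^2/8$. Given $b$ and $\Phi\in\Pent_{s^2/8}$, Proposition
\ref{prop:PhitoF} provides exactly one $F$ with linear part $((b+s/2)y,bx)$ and
$\Phi_F=\Phi$. It belongs to $\Sol_s$ by Proposition \ref{prop:FtoPhi}. The
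last statement is the case $b=0$.
\end{proof}

\begin{remark}
By \eqref{eq:D}, the identity $U=WV$ is an equation of hexagon type. Its
derivation from the pentagon equation is thus an analogue of Furusho's theorem
\cite{fur}. The idea of examining the lowest term of the error is used in that
context in \cite{fur,bd1}. The generator which we set to zero plays the role of
the additional strand of \cite{aet}.
\end{remark}

\section{Symmetries of the KV problem} \label{sec:sym}

\subsection{The $\Z_2$-symmetry}
As in \cite{at}, put $\tau(F)=RF^{2,1}e^{-t/2}$, and call $F\in\Sol$
{\em symmetric} if $\tau(F)=F$.

\begin{proposition} \label{prop:tau}
The map $\tau$ is an involution of $\Sol$ which preserves Duflo functions.
Under the bijection of Theorem \ref{th:pent} it becomes
$(b,\Phi)\mapsto(b,(\Phi^{3,2,1})^{-1})$. In particular, $F$ is symmetric if
and only if $\Phi_F\,\Phi_F^{3,2,1}=1$.
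\end{proposition}

\begin{proof}
Let $\Phi=\Phi_F$ and $\Phi'=(\Phi^{3,2,1})^{-1}\in\KV_3$. Reversing the order
of the four generators in \eqref{eq:pent} and taking inverses, we see that
$\Phi'$ satisfies \eqref{eq:pent}. Its series $\alpha',\beta',\gamma'$ are the
inverses of $\gamma^{2,1},\beta^{2,1},\alpha^{2,1}$, so
$\lambda(\Phi')=\lambda(\Phi)$. Since $a-b=1/2$, formulas \eqref{eq:UVW} for
$\Phi'$ give
$$
V'=e^{-y/2}\,U^{2,1}e^{(x+y)/2}, \qquad W'=e^{-x/2}(W^{2,1})^{-1}e^{-y/2}.
$$
On the other hand, $G^{2,1}R^{-1}=\big((W^{2,1})^{-1}e^{-y}U^{2,1},\,U^{2,1}\big)$
by \eqref{eq:product} and $U=WV$. Using Example \ref{ex:rt}, we obtain
$\tau(F)^{-1}=e^{t/2}G^{2,1}R^{-1}=(W'V',V')$. So $\tau(F)$ is the element of
$\Sol$ corresponding to $(b,\Phi')$. Finally,
$j(\tau(F))=R\cdot j(F)^{2,1}=j(F)$, because $R(\ch(y,x))=\ch(x,y)$.
\end{proof}

\begin{remark}
For $F$ symmetric, the hexagon equations follow as in \cite[Section 8]{at}. We
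have $GR=e^{t/2}G^{2,1}$, and $R^{12,3}=R^{1,3}R^{2,3}=(e^z,e^z,1)$ commutes
with $G^{2,1}$. Rewrite both sides of
$G^{12,3}R^{12,3}G^{2,1}=G^{12,3}G^{2,1}R^{1,3}R^{2,3}$ using the first of
these relations, \eqref{eq:twist} and \eqref{eq:commute}, and cancel
$G^{3,12}G^{2,1}$ on the right. The result is
$$
e^{(t^{1,3}+t^{2,3})/2}
=\Phi^{2,1,3}e^{t^{1,3}/2}(\Phi^{2,3,1})^{-1}e^{t^{2,3}/2}\Phi^{3,2,1}.
$$
Exchanging the indices $1$ and $3$ gives the other hexagon. Thus symmetric
solutions correspond to the associators with values in $\KV_3$ of \cite{at}.
\end{remark}

\subsection{The Grothendieck-Teichm\"uller group}
We use Drinfeld's group $\GRT$ \cite{dr} with the conventions of \cite{at}, and
we need only the following part of its definition. Its elements are group-like
series $\varphi(x,y)$ without terms of degree one and two, such that
$\varphi(t^{1,2},t^{2,3})$ satisfies \eqref{eq:pent} by virtue of the relations
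$t^{i,j}=t^{j,i}$, $t^{ij,k}=t^{i,k}+t^{j,k}$ and
$[t^{i,j},t^{ij,k}]=[t^{i,j},t^{k,l}]=0$ for distinct indices. The product is
$(\psi*\varphi)(x,y)=\psi(x,\varphi y\varphi^{-1})\,\varphi$.

These relations hold in $\tder_4$ (see \eqref{eq:commute}), and
$e^{\mu t}\in\KV_2$. So $\varphi(t^{1,2},t^{2,3})\in\Pent_0$. Let
$g_\varphi\in\Sol_0=\HKV_2$ be the element assigned to it by Theorem
\ref{th:pent} for $b=0$.

\begin{theorem} \label{th:grt}
The map $\varphi\mapsto g_\varphi$ is an injective homomorphism
$\GRT\to\HKV_2$.
\end{theorem}

\begin{proof}
At $y=0$, the derivations $t^{1,2}$ and $t^{2,3}$ act trivially, and their
second components are $x$ and $z$. So the series $\beta$ of
$\varphi(t^{1,2},t^{2,3})$ is $\varphi$, and the map is injective.

Let $g=g_\varphi$, $g^l=g^{1,2}g^{12,3}$ and $g^r=g^{2,3}g^{1,23}$, so that
$\Phi_g=(g^l)^{-1}g^r$. Being special, $g$ commutes with $t$. By
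\eqref{eq:commute}, $g^l$ commutes with $t^{1,2}$, $g^r$ commutes with
$t^{2,3}$, and
$$
\Phi_{g_\psi g}=(g^l)^{-1}\,\psi(t^{1,2},t^{2,3})\,g^r
=\psi(t^{1,2},\Phi_g\,t^{2,3}\,\Phi_g^{-1})\,\Phi_g
=(\psi*\varphi)(t^{1,2},t^{2,3}).
$$
By the uniqueness in Theorem \ref{th:pent}, $g_\psi g_\varphi=g_{\psi*\varphi}$.
\end{proof}

\begin{remark}
The last computation is taken from \cite[Section 9]{at}. Let
$\Phi=\varphi(t^{1,2},t^{2,3})$ for a group-like $\varphi$ without linear term.
Since $t^{1,2}+t^{1,3}+t^{2,3}$ commutes with each of its summands, we can
replace $t^{2,3}$ by $-t^{1,2}-t^{1,3}$, or $t^{1,2}$ by $-t^{1,3}-t^{2,3}$.
The argument used for $\beta$ then gives $\alpha=\varphi(x,-x-y)$ and
$\gamma=\varphi(-x-y,y)$. In this way \eqref{eq:UVW} specializes to the
formulas of \cite{aet}, and Theorem \ref{th:grt} integrates
\cite[Theorem 4.1]{at}.
\end{remark}

\section{Existence of solutions} \label{sec:exist}

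\subsection{Monodromy}
Let $\K=\CC$. Holomorphy and limits of $\Ass_2$-valued functions are understood
coefficientwise. Following \cite{dr}, consider the equation
\begin{equation} \label{eq:ode}
\Psi'(w)=\Big(\frac{x}{w}+\frac{y}{w-1}\Big)\Psi(w).
\end{equation}
A function $\Psi=P(w)w^x$ is a solution if and only if
\begin{equation} \label{eq:P}
P'=\frac{[x,P]}{w}+\frac{yP}{w-1}.
\end{equation}
Integrating from $0$, one degree in $x,y$ at a time, we see that \eqref{eq:P}
has a unique solution $P(w)=P(x,y;w)$ holomorphic in $|w|<1$ with $P(0)=1$. It
is group-like. Indeed, let $\Delta$ be the coproduct for which $x$ and $y$ are
primitive. Then $\Delta P$ and $P\otimes P$ both solve \eqref{eq:P} with $x,y$
replaced by $\Delta x,\Delta y$, and the same uniqueness applies.

In the coordinates $1-w$ and $1/w$, equation \eqref{eq:ode} keeps its form,
with $(x,y)$ replaced by $(y,x)$ and by $(-x-y,y)$. This gives three group-like
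solutions,
\begin{gather*}
\Psi_0=P(x,y;w)\,w^x, \qquad \Psi_1=P(y,x;1-w)\,(1-w)^y, \\
\Psi_\infty=P(-x-y,y;1/w)\,w^{x+y}.
\end{gather*}
We use principal branches of the logarithm. We extend $\Psi_0$ and $\Psi_1$ to
the plane cut along $(-\infty,0]$ and $[1,\infty)$, and $\Psi_\infty$ to the
lower half-plane. Two invertible solutions differ by a constant right factor,
so there are group-like elements $C_0,C_1$ such that
$$
\Psi_\infty=\Psi_0C_0=\Psi_1C_1, \qquad \Psi_0=\Psi_1Z, \qquad Z=C_1C_0^{-1}.
$$
Let $G\in\TAut_2$ be the automorphism defined by the tuple $(C_0,C_1)$.

\begin{proposition} \label{prop:monodromy}
$G(e^{2\pi ix}e^{2\pi iy})=e^{2\pi i(x+y)}$.
\end{proposition}

\begin{proof}
Continue $\Psi_\infty=\Psi_1C_1$ counterclockwise along the circle $|w|=2$,
starting at $-2i$. After crossing the cut $[1,\infty)$ it becomes
$\Psi_1e^{2\pi iy}C_1=\Psi_0Z^{-1}e^{2\pi iy}C_1$. After crossing
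$(-\infty,0]$ it becomes
$$
\Psi_0\,e^{2\pi ix}Z^{-1}e^{2\pi iy}C_1
=\Psi_\infty\,\big(C_0^{-1}e^{2\pi ix}C_0\big)\big(C_1^{-1}e^{2\pi iy}C_1\big).
$$
By the definition of $\Psi_\infty$, the result is also
$\Psi_\infty e^{2\pi i(x+y)}$.
\end{proof}

\subsection{The beta function}

\begin{proposition} \label{prop:beta}
$\displaystyle j(G)=\sum_{k\geq2}\frac{\zeta(k)}{k}\,
\Tr\big(x^k+y^k-(x+y)^k\big)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:scalar}, it is enough to show that $\ld p(Z)$ equals
the right hand side. Write $P(w)=\sum_nP_nw^n$. Here $P_0=1$, and for $n\geq1$
the series $P_n$ has no constant term. By \eqref{eq:P},
$$
(n-x)P_n+P_nx=-y\,(P_0+\dots+P_{n-1}).
$$
The projection $p$ kills $P_nx$. It commutes with left multiplication by $y$
and, on series without constant term, with left multiplication by $x$. So the
elements $S_n=p(P_0+\dots+P_n)$ satisfy $(n-x)(S_n-S_{n-1})=-yS_{n-1}$, that is,
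\begin{equation} \label{eq:S}
S_n=\Big(1-\frac xn\Big)^{-1}\Big(1-\frac{x+y}{n}\Big)S_{n-1}, \qquad S_0=1 .
\end{equation}
Put $T_n=\prod_{m=1}^n(1-y/m)$, so that $\sum_nT_nw^n=(1-w)^{y-1}$. We claim
that
\begin{equation} \label{eq:limit}
p(Z)=\lim_{n\to\infty}T_n^{-1}S_n .
\end{equation}
Given this, \eqref{eq:ld} and \eqref{eq:S} yield
$$
\ld p(Z)=\sum_{n\geq1}\Tr\Big(\ln\Big(1-\frac{x+y}n\Big)
-\ln\Big(1-\frac xn\Big)-\ln\Big(1-\frac yn\Big)\Big),
$$
and it remains to expand the logarithms.

To prove \eqref{eq:limit}, we work modulo words of length greater than a fixed
$d$. Each of $S_n$, $T_n$, $T_n^{-1}$ is a product over $m\leq n$ of factors
$1+O(1/m)$ with constant term $1$. Hence each is $O((1+\ln n)^d)$. It follows
that
$$
T_n^{-1}S_n-T_{n-1}^{-1}S_{n-1}
=T_n^{-1}\big(n^{-1}-(n-x)^{-1}\big)\,y\,S_{n-1}=O(n^{-7/4}).
$$
So $T_n^{-1}S_n=S+O(n^{-3/4})$ for some $S$, and $S_n=T_nS+O(n^{-1/2})$. As $w$
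increases to $1$, we have $\sum_{n\geq1}n^{-1/2}w^n=O((1-w)^{-1/2})$, and
therefore
$$
p(P(w))=(1-w)\sum_nS_nw^n=(1-w)^yS+O\big((1-w)^{1/2}\big).
$$
Since $(1-w)^{\pm y}$ grows at most like a power of $|\ln(1-w)|$, this shows
that $p\big((1-w)^{-y}P(w)\big)\to S$. For the same reason
$(1-w)^{-y}\Psi_1(w)\to1$, whence
$$
(1-w)^{-y}P(w)=(1-w)^{-y}\,\Psi_1(w)\,Z\,w^{-x}\longrightarrow Z .
$$
Thus $p(Z)=S$, as claimed.
\end{proof}

\begin{remark}
If $x$ and $y$ commute, \eqref{eq:limit} is Euler's product for
$\Gamma(1-x)\Gamma(1-y)/\Gamma(1-x-y)$. Evaluating determinants of periods in
terms of $\Gamma$-functions by means of difference equations is a known
technique, see \cite{ls}. The series $Z$ is the Knizhnik-Zamolodchikov
associator of \cite{dr}, and \eqref{eq:limit} is a generating series form of
the comparison between the two regularizations of multiple zeta values
\cite{ikz}. The value of $j(G)$ was obtained in \cite{at,aet} from the pentagon
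equation for $Z$, which we have not used. The connection between the second KV
equation and the series expansions of multiple zeta values appears, in terms of
double shuffle relations, in \cite{sch,km}.
\end{remark}

\subsection{Rational symmetric solutions}

\begin{theorem} \label{th:exist}
Over every field $\K$ of characteristic zero, the KV problem has a symmetric
solution with Duflo function
$$
f(x)=\frac12\sum_{k\geq2}\frac{B_k}{k\cdot k!}\,x^k
=\frac12\ln\frac{e^{x/2}-e^{-x/2}}{x}.
$$
\end{theorem}

\begin{proof}
Substitute $x/2\pi i$ and $y/2\pi i$ for $x$ and $y$ in $C_0$ and $C_1$. By
Propositions \ref{prop:monodromy} and \ref{prop:beta}, the resulting
automorphism satisfies \eqref{eq:kv} with $s=1$. By Proposition
\ref{prop:linear}, the system \eqref{eq:linear} has a complex solution
$(u,\phi)$ with
$$
\phi(x)=-\sum_{k\geq2}\frac{\zeta(k)}{(2\pi i)^k}\,x^k .
$$
The coefficient of $x^k$ is $B_k/(2\cdot k!)$ for $k$ even, and it is imaginary
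for $k$ odd. The system \eqref{eq:linear} is an inhomogeneous linear system in
$(u,\phi)$ with rational coefficients. Choose a $\Q$-linear map $\CC\to\Q$
which fixes $1$ and vanishes on $i\R$, and apply it to all coefficients of $u$
and $\phi$. We get a solution over $\Q$, hence over $\K$, with $\phi=xf'$ for
the function $f$ of the statement.

By Proposition \ref{prop:linear}, the map $\kappa$ identifies the elements of
$\Sol$ with Duflo function $f$ with a nonempty affine space. By Proposition
\ref{prop:tau}, $\tau$ induces an involution of this space. We have
$e^{-t/2}\ell e^{t/2}=\ell+t/2$, and $RF^{2,1}$ conjugates $t$ into the
derivation $\theta:v\mapsto[v,\ch(x,y)]$, which does not depend on $F$.
Therefore,
$$
\kappa(\tau(F))=\ell-R\big(\ell-\kappa(F)^{2,1}\big)R^{-1}-\theta/2 .
$$
So the involution is affine, and it fixes the midpoint of $\kappa(F)$ and
$\kappa(\tau(F))$. This midpoint corresponds to a symmetric solution.
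\end{proof}

\begin{remark}
The passage to real parts is borrowed from \cite{aet}, and the averaging from
\cite{at}. Theorems \ref{th:pent} and \ref{th:exist} show that
$\Sol\cong\K\times\Pent_{1/8}$ is nonempty. By Proposition \ref{prop:torsor}
and Theorem \ref{th:grt}, it is a torsor under the group $\HKV_2$, which
contains $\GRT$.
\end{remark}

\end{document}
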